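\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Min}{\operatorname{Min}}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}

\thispagestyle{empty}
\centerline{\Large\bf COMs: Short Proofs for Cocircuits and Walls}

\bigskip\bigskip\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\footnotesize {\bf Abstract.} Bandelt, Chepoi, and Knauer introduced complexes of oriented matroids (COMs) and characterized them by three cocircuit axioms. We give a short proof of this characterization from the definitions. Elimination is first lifted from the cocircuits to all covectors, and one approximation lemma then yields both composition and face symmetry. We also give a direct proof of their theorem that CAT(0) Coxeter complexes give rise to COMs, based on the fact that geodesics meet walls as lines meet hyperplanes.}

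\tableofcontents

\section{Introduction}

\subsection{Avant-propos}
The oriented matroids of Bland \& Las Vergnas~\cite{BLV} and Folkman \& Lawrence~\cite{FL} and the lopsided sets of Lawrence~\cite{La} are both instances of the COMs of Bandelt, Chepoi, and Knauer~\cite{BCK}. A COM is a set of sign vectors, called covectors, that satisfies face symmetry and strong elimination. COMs have since been characterized by their tope graphs~\cite{KM}, studied as semigroups~\cite{MSS}, and shown not to be always fibers of oriented matroids~\cite{Ma}.

The main structural theorem of~\cite{BCK}, its Theorem~2, says that a COM can be recognized from its cocircuits by three axioms. Our primary purpose is a simpler proof of this theorem. We also reprove the principal geometric result of that paper, its Theorem~5 on CAT(0) Coxeter complexes. We know of no earlier proofs of these two theorems besides the original ones, and we use no result of~\cite{BCK}.

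\subsection{From cocircuits to covectors}
The original proof passes through Lemma~5, Theorem~1, and Proposition~5 of~\cite{BCK}. Composition is obtained first for two generators and then, by an induction over a square array of auxiliary vectors, for any number of them. Elimination for covectors comes next, from a doubly indexed family of eliminations. Face symmetry needs a further extremal argument.

We proceed in a different order. The elimination axiom for cocircuits involves just two distinguished coordinates, so it lifts to all covectors at once, by choosing one generator for each of them (Lemma~\ref{lem:lift}). From then on the generators play no role, and composition and face symmetry are two applications of Lemma~\ref{lem:approx}. The ingredients have classical models. Lemma~\ref{lem:approx} is a one-coordinate form of the approximation and conformal elimination properties of oriented matroids~\cite{EM,Fu}, see~\cite[Section~3.7]{OM}, and its iteration is applied to generators in~\cite{BCK}. Lemma~\ref{lem:dec} is the analogue of conformal decomposition~\cite[Proposition~3.7.2]{OM}. The easy half of Lemma~\ref{lem:lift} and the passage from (SE1) to (SE) by composition are as in~\cite{BCK}.

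\subsection{From walls to covectors}
For a hyperplane arrangement in an open convex set, the COM axioms are verified in~\cite{BCK} by moving along a line segment. For CAT(0) Coxeter complexes that paper instead uses an induction over walls, a recursive characterization of COMs, and three results of Haglund and Paulin~\cite{HP}. We show that the argument with segments works here too. It needs only the one result of~\cite{HP} that serves to define the sign vectors.

\subsection{Structure of the paper}
Section~\ref{sec:axioms} fixes the axioms. Sections~\ref{sec:gen} and~\ref{sec:coc} contain the entire proof of the cocircuit theorem. Section~\ref{sec:cat} treats Coxeter complexes and is independent of these two sections. Section~\ref{sec:rem} has some concluding remarks.

\section{Basic axioms}\label{sec:axioms}
The notation is that of~\cite{BCK}. Let $E$ be a non-empty finite set. A \emph{system} is a non-empty subset of $\{\pm1,0\}^E$. The support of a sign vector $X$ is $\underline X$, and $X^0=E\setminus\underline X$. We write $X\le Y$ if $X_e\in\{0,Y_e\}$ for all $e$. The \emph{separator} is $S(X,Y)=\{e: X_eY_e=-1\}$. The \emph{composition} $X\circ Y$ agrees with $X$ on $\underline X$ and with $Y$ on $X^0$. For a system $\cL$ consider:

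\begin{itemize}
\item[{\bf (C)}] $X\circ Y\in\cL$ for all $X,Y\in\cL$.
\item[{\bf (FS)}] $X\circ -Y\in\cL$ for all $X,Y\in\cL$.
\item[{\bf (SE)}] If $X,Y\in\cL$ and $e\in S(X,Y)$, then some $Z\in\cL$ has $Z_e=0$ and agrees with $X\circ Y$ outside $S(X,Y)$.
\end{itemize}

\noindent A \emph{strong elimination system} satisfies (C) and (SE). A \emph{COM} satisfies (FS) and (SE), and hence also (C), because $X\circ Y=X\circ-(X\circ-Y)$.

Sign vectors with a common upper bound have a supremum, which is their composition in any order. For a system $\cK$, let $\bigodot\cK$ consist of the suprema of the non-empty bounded subsets of $\cK$. This system is closed under suprema, and its set of minimal elements is $\Min(\cK)$, that of $\cK$. Call $Z$ a \emph{witness for $X$ at $f$} if $Z\le X$ and $Z_f=X_f$. Then
\begin{equation}\label{eq:wit}
X\in\textstyle\bigodot\cK\iff X\text{ has a witness in $\cK$ at every } f\in E.
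\end{equation}

Let $\cW(X,Y)$ be the set of sign vectors $Z$ with $Z_g\in\{0,X_g,Y_g\}$ for all $g\in E$. The elimination axiom for a generating system $\cK$ is:

\begin{itemize}
\item[{\bf (SE1)}] If $X,Y\in\cK$, $e\in S(X,Y)$, and $f\in E\setminus S(X,Y)$, then some $Z\in\cK\cap\cW(X,Y)$ has $Z_e=0$ and $Z_f=(X\circ Y)_f$.
\end{itemize}

\noindent This condition is symmetric in $X$ and $Y$, and it is implied by (SE).

Call a system \emph{degenerate} if it equals $\{T,-T\}$ for some $T\in\{\pm1\}^E$. Such a system violates (SE), but it satisfies (SE1) because there is no $f$ to choose.

\section{Generators of strong elimination systems}\label{sec:gen}

\begin{lemma}\label{lem:lift}
A system $\cK$ satisfies {\normalfont(SE1)} if and only if $\bigodot\cK$ does.
\end{lemma}

\begin{proof}
If $\bigodot\cK$ satisfies (SE1), replace the vector $Z$ it provides by a witness in $\cK$ for $Z$ at $f$.

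Conversely, let $X,Y\in\bigodot\cK$, $e\in S(X,Y)$, and $f\notin S(X,Y)$. By symmetry assume $(X\circ Y)_f=X_f$, that is, $Y_f\in\{0,X_f\}$. Choose in $\cK$ a witness $U$ for $X$ at $f$ and a witness $V$ for $Y$ at $e$. If $U_e=0$, take $Z=U$. Otherwise $e\in S(U,V)$, $f\notin S(U,V)$, and $(U\circ V)_f=X_f$. So (SE1) for $U,V$ gives the required $Z\in\cW(U,V)\subseteq\cW(X,Y)$.
\end{proof}

\begin{lemma}\label{lem:approx}
Let $\cL$ satisfy {\normalfont(SE1)}, let $X,Y\in\cL$, and let $f\notin S(X,Y)$. Then $X\circ Y$ has a witness $Z\in\cL$ at $f$. If $S(X,Y)\neq\varnothing$, then $Z$ can be chosen to vanish at some element of $S(X,Y)$.
\end{lemma}

\begin{proof}
We use induction on $\#S(X,Y)$. If the separator is empty, then $X$ or $Y$ is a witness. Otherwise pick $e\in S(X,Y)$ and let $Y'$ be given by (SE1). Then $X\circ Y'$ is below $X\circ Y$ and agrees with it at $f$, and $S(X,Y')\subseteq S(X,Y)\setminus\{e\}$. If $S(X,Y')=\varnothing$, take $Z=Y'$. If not, apply the induction hypothesis to $X,Y'$.
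\end{proof}

\begin{proposition}\label{prop:ses}
If a non-degenerate system $\cK$ satisfies {\normalfont(SE1)}, then $\cL=\bigodot\cK$ is a strong elimination system.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:lift}, $\cL$ satisfies (SE1). Let $X,Y\in\cL$. Then $X\circ Y$ has a witness in $\cL$ at every $f$: take $X$ if $f\in S(X,Y)$, and use Lemma~\ref{lem:approx} otherwise. Since $\bigodot\cL=\cL$, we obtain (C) from~\eqref{eq:wit}.

Let $e\in S(X,Y)$. If $S(X,Y)\ne E$, compose the vectors given by (SE1) for all $f\notin S(X,Y)$. The result is as required in (SE). If $S(X,Y)=E$, we only need some $Z\in\cL$ with $Z_e=0$. By non-degeneracy there is $U\in\cK\setminus\{X,Y\}$. Either $U_e=0$, or, say, $U_e=X_e$. In the latter case $e\in S(U,Y)\neq E$, and (SE1) applies to $U,Y$.
\end{proof}

\section{Cocircuits of COMs}\label{sec:coc}
Write $W\prec Y$ if $Y$ covers $W$ in the ordered set $\cL$. The \emph{cocircuits} of $\cL$ are its minimal elements and their covers. For a system $\cC$, with covers taken in $\cL=\bigodot\cC$, the two remaining axioms are:

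\begin{itemize}
\item[{\bf (FS$^\prec$)}] $W\circ-Y\in\cC$ whenever $W\in\Min(\cC)$, $Y\in\cC$, and $W\prec Y$.
\item[{\bf (COC)}] $\cC=\Min(\cC)\cup\{Y\in\bigodot\cC: W\prec Y\text{ for some }W\in\Min(\cC)\}$.
\end{itemize}

\begin{lemma}\label{lem:dec}
Let $\cL=\bigodot\cL$ satisfy {\normalfont(SE1)} and {\normalfont(FS$^\prec$)}, and let $W\in\Min(\cL)$. Then every $Y\in\cL$ with $Y\ge W$ is the supremum of $W$ and some covers of $W$.
\end{lemma}

\begin{proof}
Fix $f\in E$, and choose $V\in\cL$ minimal subject to $W\le V\le Y$ and $V_f=Y_f$. By~\eqref{eq:wit} it suffices to show that $V=W$ or $W\prec V$. Otherwise $W\prec U<V$ for some $U\in\cL$, and $U_f=0$ by the minimality of $V$. The vector $U'=W\circ-U$ lies in $\cL$, and
$$V\circ U'=V,\qquad f\notin S(V,U')=\underline U\setminus\underline W\neq\varnothing.$$
Lemma~\ref{lem:approx} gives a witness $Z\in\cL$ for $V$ at $f$ that vanishes somewhere on $\underline U\setminus\underline W$. The supremum of $W$ and $Z$ is then strictly below $V$ and contradicts its minimality.
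\end{proof}

We can now prove the main theorem.

\begin{theorem}[{\cite[Theorem 2]{BCK}}]\label{thm:coc}
For a non-degenerate system $\cC$, the system $\cL=\bigodot\cC$ is a COM with set of cocircuits $\cC$ if and only if $\cC$ satisfies {\normalfont(SE1)}, {\normalfont(FS$^\prec$)}, and {\normalfont(COC)}.
\end{theorem}

\begin{proof}
Condition (COC) says precisely that $\cC$ is the set of cocircuits of $\cL$, so we may assume it throughout.

Let $\cL$ be a COM. Then $\cC$ satisfies (SE1) by Lemma~\ref{lem:lift}. For $W\in\Min(\cL)$, the map $V\mapsto W\circ-V$ is an order-preserving involution of $\{V\in\cL:V\ge W\}$. It therefore permutes the covers of $W$, which gives (FS$^\prec$).

Conversely, let $\cC$ satisfy (SE1) and (FS$^\prec$). Then $\cL$ satisfies (C) and (SE) by Proposition~\ref{prop:ses}, and (FS$^\prec$) by (COC). Given $X,Y\in\cL$, choose $W\in\Min(\cL)$ below $X$. By Lemma~\ref{lem:dec}, $W\circ Y=W\circ V^{(1)}\circ\dots\circ V^{(k)}$ for some covers $V^{(i)}$ of $W$, where $k\ge0$. Since $W$ vanishes on $X^0$,
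$$X\circ-Y=X\circ(W\circ-V^{(1)})\circ\dots\circ(W\circ-V^{(k)}).$$
This belongs to $\cL$ by (FS$^\prec$) and (C). Thus (FS) holds.
\end{proof}

The statement in~\cite{BCK} does not mention degenerate systems. They have to be excluded, since they satisfy all three axioms and do not generate COMs. Also, the set $\cC(\cL)$ of~\cite{BCK} formally includes the irreducibles of $\cL$, that is, the members that are not suprema of other members. By Lemma~\ref{lem:dec} every irreducible of a COM is a cocircuit, so the two descriptions agree.

\section{CAT(0) Coxeter COMs}\label{sec:cat}

\subsection{Mirrors and walls}
The \emph{mirror} of an edge of a zonotope is the hyperplane bisecting that edge perpendicularly. A \emph{Coxeter zonotope} is invariant under the reflections in all its mirrors. These then pass through its center, so parallel edges have the same mirror.

Let $\Delta$ be a finite complex of Coxeter zonotopes with at least one edge, glued isometrically so that intersecting cells meet in a common face. Assume that the intrinsic metric on its underlying space $\|\Delta\|$ is CAT(0). Parallelism of edges within cells generates an equivalence relation on the edges. Let $E$ be its set of classes. The \emph{wall} $\Delta_e$ of $e\in E$ is the union of the sections $\tau\cap H$, where $\tau$ is a cell and $H$ is the mirror of an edge of $\tau$ in the class $e$. We quote two facts.

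\begin{itemize}
\item[{\bf (W)}] \cite[Lemme 4.4]{HP} Each wall is convex, and its complement has exactly two connected components.
\item[{\bf (P)}] \cite[I.5.3, I.5.15, I.7.39]{BH} Let $x$ lie in the relative interior of a cell $\sigma$, and let $\Pi$ be the Euclidean space spanned by $\sigma$, with origin $x$. Every small open ball $B$ about $x$ is isometric to a ball about the origin in the $\ell_2$-product of $\Pi$ with the Euclidean cone over the link of $\sigma$. The first coordinate $p\colon B\to\Pi$ is the orthogonal projection on each cell containing $\sigma$, and it is affine along constant-speed geodesics in $B$.
\end{itemize}

\noindent Fact (P) holds in every finite Euclidean polyhedral complex. Define $\varphi_e$ to be $0$ on $\Delta_e$, and $+1$ and $-1$ on the two components of the complement. Put $\varphi=(\varphi_e)_{e\in E}$ and $\cL(\Delta)=\{\varphi(x):x\in\|\Delta\|\}$.

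The next lemma is standard, compare~\cite[Section 7.3]{Da}.

\begin{lemma}\label{lem:mirror}
Let $\tau$ be a Coxeter zonotope.
\begin{itemize}
\item[(a)] A mirror of $\tau$ that meets a face $\sigma$ is the mirror of an edge of $\sigma$.
\item[(b)] Each chamber of the arrangement of mirrors contains exactly one vertex of $\tau$, and adjacent chambers contain adjacent vertices.
\end{itemize}
\end{lemma}

\begin{proof}
Center $\tau$ at the origin. Let $\sigma$ be the face maximizing $\langle u,\cdot\rangle$, and let $[-a,a]$ be a summand of $\tau$. If $\langle u,a\rangle=0$, then $\sigma$ has an edge parallel to $a$. If $\langle u,a\rangle>0$, then each $x\in\sigma$ is the upper end of the segment $\tau\cap(x+\mathbb Ra)$. This segment has positive length and is symmetric about $a^\perp$, whence $\langle x,a\rangle>0$. This proves (a), and shows that each vertex lies in its own open normal cone. These cones are the chambers~\cite[Section 2.2]{OM}, which gives (b).
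\end{proof}

By (a), the trace of $\Delta_e$ on a cell is the union of the sections by the mirrors of its own edges of class $e$. In particular, no vertex lies on a wall.

\subsection{Walls along geodesics}

\begin{lemma}\label{lem:local}
In the setting of {\normalfont(P)}, let $B$ be sufficiently small. If $x\notin\Delta_e$, then $\varphi_e$ is constant on $B$. If $x\in\Delta_e$, then $\varphi_e=\sign(\lambda_e\circ p)$ on $B$ for some non-zero linear form $\lambda_e$ on $\Pi$.
\end{lemma}

\begin{proof}
Let $B$ meet only those cells and sections that contain $x$. The first assertion follows. Now let $x\in\Delta_e$. By Lemma~\ref{lem:mirror}(a), the mirrors through $x$ of a cell $\tau\supseteq\sigma$ are exactly the preimages, under orthogonal projection, of the mirrors of $\sigma$ through $x$. Hence $\Delta_e\cap B=p^{-1}(M)$ for a union $M$ of linear hyperplanes of $\Pi$. Segments in $B\cap\sigma$ are geodesics and $\Delta_e$ is convex, so $M$ is a single hyperplane. Thus $B\setminus\Delta_e$ consists of two connected half-balls, each having $\Delta_e\cap B$ in its closure.

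It remains to see that the half-balls have different signs. Let $A$ be a component of $\|\Delta\|\setminus\Delta_e$. The closed set $\overline A\cap\Delta_e$ is non-empty because $\|\Delta\|$ is connected. It is open in $\Delta_e$ by the description just obtained, which is valid at every point of the wall. So it is all of the connected set $\Delta_e$. Hence both components meet $B$.
\end{proof}

The following behavior of geodesics is familiar from cube complexes and Davis complexes. The verification of (C) in~\cite{BCK} establishes part of it by a different argument.

\begin{lemma}\label{lem:geo}
For every constant-speed geodesic $\gamma\colon[0,1]\to\|\Delta\|$ and every $e\in E$, the function $t\mapsto\varphi_e(\gamma(t))$ is the sign of an affine function.
\end{lemma}

\begin{proof}
Its zero set $I$ is a closed interval by (W), and it is constant on each component of $[0,1]\setminus I$. Near any $s\in I$ it equals $\sign(c(t-s))$ for some constant $c$, by Lemma~\ref{lem:local} and (P). If $I$ has more than one point, then $c=0$ for every $s\in I$, so $I$ is open and equals $[0,1]$. If $I=\{s\}$, then the local formula holds throughout. If $I=\varnothing$, the function is constant.
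\end{proof}

\subsection{The COM of a Coxeter complex}
A system is \emph{simple} if every coordinate takes all three values and, for $e\ne f$, the product $X_eX_f$ takes both values $\pm1$. Its \emph{topes} are its maximal elements, and two topes are adjacent in the \emph{tope graph} if they differ in exactly one coordinate. A COM is \emph{locally realizable} if, for each covector $X$, the covectors above $X$ restrict on $X^0$ to the sign vectors of a family of linear forms.

\begin{theorem}[{\cite[Theorem 5]{BCK}}]\label{thm:cat}
The system $\cL(\Delta)$ is a simple, locally realizable COM, and $\varphi$ is an isomorphism from the $1$-skeleton of $\Delta$ onto its tope graph.
\end{theorem}

\begin{proof}
Let $X=\varphi(x)$ and $Y=\varphi(y)$, and let $\gamma$ be the geodesic from $x$ to $y$. By Lemma~\ref{lem:geo},
\begin{equation}\label{eq:seg}
\varphi_f(\gamma(t))=(X\circ Y)_f\quad\text{for all $0<t<1$ and all } f\notin S(X,Y).
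\end{equation}
If $e\in S(X,Y)$, then $\gamma$ meets $\Delta_e$ at an interior point, whose sign vector is as required in (SE). Next apply Lemma~\ref{lem:local} at $x$, and put $v=p(\gamma(t))$ for a small $t>0$. By~\eqref{eq:seg}, $\sign\lambda_e(v)=Y_e$ for all $e\in X^0$. So the point $-v\in B\cap\sigma$ has sign vector $X\circ-Y$, which proves (FS). Moreover, $\varphi(v)=X\circ Y$. Thus the covectors above $X$ are exactly those of the points of $B\cap\sigma$, and the forms $\lambda_e$ realize them.

An edge of class $e$ meets no wall other than $\Delta_e$. By Lemma~\ref{lem:local} at its midpoint, its ends have sign vectors of full support that differ exactly at $e$. This gives simplicity and shows that $\varphi$ preserves adjacency. By (C), the topes are the covectors of full support.

For a point $x$ on no wall, let $\pi(x)$ be the vertex in the same chamber as $x$ in a cell containing $x$. By Lemma~\ref{lem:mirror}, this does not depend on the cell, since the segment from $x$ to a vertex of a face meets the same mirrors in the face as in the cell. Hence $\pi$ is locally constant, and $\varphi(\pi(x))=\varphi(x)$. So every tope comes from a vertex. If two vertices $u,w$ have the same sign vector, then by~\eqref{eq:seg} their geodesic meets no wall, whence $u=\pi(u)=\pi(w)=w$.

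Finally, let $\varphi(u)$ and $\varphi(w)$ differ only at $e$. By (SE), some point $z\in\Delta_e$ agrees with them on all other walls. Let $\sigma$ be the cell with $z$ in its relative interior. By Lemma~\ref{lem:local}, $z$ lies on exactly one mirror of $\sigma$, and the two adjacent chambers at $z$ have sign vectors $\varphi(u)$ and $\varphi(w)$. Their vertices are therefore $u$ and $w$, and these are adjacent by Lemma~\ref{lem:mirror}(b).
\end{proof}

\section{Concluding remarks}\label{sec:rem}
The intermediate characterizations of~\cite{BCK} come with our proof. If a non-degenerate system $\cL$ is closed under suprema, then $\cL=\bigodot\cK$ for every $\cK\subseteq\cL$ that contains the irreducibles. So Lemma~\ref{lem:lift} and Proposition~\ref{prop:ses} give~\cite[Theorem~1]{BCK}: $\cL$ is a strong elimination system if and only if one, and then every, such $\cK$ satisfies (SE1). The last paragraph of the proof of Theorem~\ref{thm:coc} gives~\cite[Corollary~1]{BCK}: $\cL$ is a COM if and only if it satisfies (SE1) and (FS$^\prec$).

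Avoiding the induction over walls in Theorem~\ref{thm:cat} has a second benefit. That induction treats a wall as a Coxeter complex, but a section of a Coxeter zonotope by a mirror need not be a Coxeter zonotope. For instance, the hyperplane $x_1=x_2$ cuts the permutohedron of $(1,2,3,4)$ in a hexagon with consecutive edge vectors $(0,0,1,-1)$, $(1,1,0,-2)$, $(1,1,-2,0)$. This hexagon is not equiangular, whereas every Coxeter hexagon is. The proof above does not use any cell structure on the walls.

\begin{thebibliography}{99}

\bibitem{BCK} H.-J. Bandelt, V. Chepoi, and K. Knauer, \emph{COMs: complexes of oriented matroids}, J. Combin. Theory Ser. A 156 (2018), 195--237; arXiv:1507.06111.

\bibitem{OM} A. Bj\"orner, M. Las Vergnas, B. Sturmfels, N. White, and G. M. Ziegler, \emph{Oriented Matroids}, 2nd ed., Cambridge University Press, 1999.

\bibitem{BLV} R. G. Bland and M. Las Vergnas, \emph{Orientability of matroids}, J. Combin. Theory Ser. B 24 (1978), 94--123.

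\bibitem{BH} M. R. Bridson and A. Haefliger, \emph{Metric Spaces of Non-Positive Curvature}, Springer, 1999.

\bibitem{Da} M. W. Davis, \emph{The Geometry and Topology of Coxeter Groups}, Princeton University Press, 2008.

\bibitem{EM} J. Edmonds and A. Mandel, \emph{Topology of Oriented Matroids}, Ph.D. thesis of A. Mandel, University of Waterloo, 1982.

\bibitem{FL} J. Folkman and J. Lawrence, \emph{Oriented matroids}, J. Combin. Theory Ser. B 25 (1978), 199--236.

\bibitem{Fu} K. Fukuda, \emph{Oriented Matroid Programming}, Ph.D. thesis, University of Waterloo, 1982.

\bibitem{HP} F. Haglund and F. Paulin, \emph{Simplicit\'e de groupes d'automorphismes d'espaces \`a courbure n\'egative}, Geom. Topol. Monogr. 1 (1998), 181--248.

\bibitem{KM} K. Knauer and T. Marc, \emph{On tope graphs of complexes of oriented matroids}, Discrete Comput. Geom. 63 (2020), 377--417.

\bibitem{La} J. Lawrence, \emph{Lopsided sets and orthant-intersection by convex sets}, Pacific J. Math. 104 (1983), 155--173.

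\bibitem{Ma} T. Marc, \emph{Fibers of oriented matroids, gated amalgams, and Coxeter groups}, arXiv:2612.26393, 2026.

\bibitem{MSS} S. Margolis, F. Saliola, and B. Steinberg, \emph{Cell complexes, poset topology and the representation theory of algebras arising in algebraic combinatorics and discrete geometry}, Mem. Amer. Math. Soc. 274 (2021); arXiv:1508.05446.

\end{thebibliography}

\end{document}
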